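\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\hdim}{\dim_{\mathsf H}}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Shrinking targets in the parameter space]{Hausdorff measure and counting laws for shrinking targets in the parameter space of beta expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Persson, Wang and Wu showed that the set of $\beta>1$ with $|T_\beta^n1-y|<\beta^{-\ell_n}$ infinitely often has Hausdorff dimension $1/(1+\alpha)$, where $\alpha=\liminf\ell_n/n$. We determine its $s$-dimensional Hausdorff measure for every $s$, as a case of a law for general dimension functions, initial points, targets and radii. At the critical exponent the measure can be infinite on one side of a threshold base and zero on the other. The main tool is an asymptotic formula, with an error term of essentially square root size, for the number of visits to the targets in almost every base. It sharpens the zero-one law of L\"u, Wang and Wu. We also prove that the dimension formula holds for targets $y(\beta)$ that are H\"older continuous with exponent $\alpha/(1+\alpha)$, and that this exponent cannot be lowered.
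\end{abstract}

\maketitle

\section{Introduction}

A shrinking target problem asks how often an orbit enters a given sequence of small sets. For a single map, a full answer has three parts: a zero-one law, an asymptotic formula for the number of visits, and a criterion for the Hausdorff measure of the set of points that approach the targets unusually fast. For the $\beta$-transformation
\[
T_\beta u=\beta u-\lfloor\beta u\rfloor,\qquad u\in[0,1],
\]
with $\beta>1$ fixed, the first two are due to Philipp \cite{Ph}. For the third, see Coons, Hussain and Wang \cite{CHW} and He \cite{He}. Other systems are surveyed in \cite{HHL}.

In this paper the initial point is prescribed and the base $\beta$ varies over the \emph{parameter space} $(1,\infty)$. Schmeling \cite{Sch} proved that the orbit of any $x\in(0,1]$ is dense for almost every $\beta$. Li, Persson, Wang and Wu \cite{LPWW}, extending a result of Persson and Schmeling \cite{PS} for the target $0$, proved that for positive integers $\ell_n\to\infty$,
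\begin{equation}\label{old}
\hdim\big\{\beta>1:|T_\beta^n1-y|<\beta^{-\ell_n}\ \text{i.o.}\big\}=\frac1{1+\alpha},
\qquad\alpha=\liminf_{n\to\infty}\frac{\ell_n}{n}.
\end{equation}
Here ``i.o.'' means for infinitely many $n$, and $y$ is a point of $[0,1]$ or a Lipschitz function of $\beta$. L\"u and Wu \cite{LW1} extended \eqref{old} to all initial points in $(0,1]$ and to targets that move with $n$. Aspenberg and Persson \cite{AP} gave dimension estimates for nonlinear families, with an initial point depending on the parameter.

The strongest result on Lebesgue measure that we know is due to L\"u, Wang and Wu \cite{LWW}, who generalized \cite{LW2}. For $x\in(0,1]$ and numbers $y_n\in[0,1]$, $\varphi(n)\in(0,1]$, they show that $|T_\beta^nx-y_n|<\varphi(n)$ i.o.\ holds for almost no or almost all $\beta$ according as $\sum\varphi(n)$ converges or diverges. They deduce the Lebesgue measure of the set in \eqref{old}. To our knowledge, the other two parts of the theory have not been established in the parameter space. We prove both.

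Throughout, $x\colon(1,\infty)\to(0,1]$ is a non-decreasing $C^2$ function, the main example being $x\equiv1$, and
\[
\xi_n(\beta)=T_\beta^n\big(x(\beta)\big).
\]
Given functions $y_n,\psi_n\colon(1,\infty)\to[0,1]$, we study
\[
E=\big\{\beta>1:|\xi_n(\beta)-y_n(\beta)|<\psi_n(\beta)\ \text{i.o.}\big\}.
\]
No monotonicity in $n$ is assumed. Some regularity in $\beta$ is needed, since otherwise one could take $y_n=\xi_n$.

\begin{dfn}
Let $0<\theta\le1$. A sequence $\{g_n\}$ of real functions on $(1,\infty)$ is \emph{$\theta$-tame} if for every compact $K\subset(1,\infty)$ there is $C$ such that
\[
|g_n(\beta)-g_n(\gamma)|\le Cn^C|\beta-\gamma|^\theta\qquad(n\ge1,\ \beta,\gamma\in K).
\]
It is \emph{tame} if it is $\theta$-tame for some $\theta$.
\end{dfn}

By a \emph{dimension function} we mean a continuous non-decreasing function $f$ on $[0,\infty)$ with $f(0)=0$, such that $f(r)/r$ is positive and non-increasing. The associated Hausdorff measure is $\cH^f$, written $\cH^s$ when $f(r)=r^s$.

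\begin{thm}\label{thmH}
Suppose that $\{y_n\}$ is $1$-tame, that $\psi_n>0$, and that $\{\log\psi_n\}$ is tame. Let $f$ be a dimension function and put
\[
S_f(\beta)=\sum_{n=1}^\infty\beta^nf\big(\beta^{-n}\psi_n(\beta)\big).
\]
\begin{enumerate}
\item $\cH^f\big(E\cap\{\beta:S_f(\beta)<\infty\}\big)=0$.
\item If $S_f=\infty$ almost everywhere on an open interval $I\subset(1,\infty)$, then $\cH^f(E\cap I)=\cH^f(I)$.
\end{enumerate}
\end{thm}

For the radii in \eqref{old} this yields a complete answer, with no condition on $\ell_n$.

\begin{cor}\label{corH}
Let $\{y_n\}$ be $1$-tame, let $\psi_n(\beta)=\beta^{-\ell_n}$ with real $\ell_n\ge0$, and let $0<s\le1$. Put
\[
\beta_s=\inf\Big\{\beta>1:\sum_{n=1}^\infty\beta^{(1-s)n-s\ell_n}<\infty\Big\},\qquad\inf\emptyset=\infty.
\]
Then $\cH^s(E\cap I)=\cH^s(I)$ for every open interval $I\subset(1,\beta_s)$, and $\cH^s(E\cap(\beta_s,\infty))=0$.
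\end{cor}

Since $\beta_s=\infty$ for $s<1/(1+\alpha)$ and $\beta_s=1$ for $s>1/(1+\alpha)$, the corollary contains \eqref{old} and its extension in \cite{LW1}. It also settles the critical exponent. For example, let $\ell_n=\alpha n+\kappa\log n$ with $\alpha,\kappa>0$. Then $E$ has dimension $s=1/(1+\alpha)$ in every interval. Its $\cH^s$-measure is infinite in every interval to the left of $e^{(1+\alpha)/\kappa}$, and is zero to the right of this point.

Theorem \ref{thmH} rests on a counting theorem. Let $\nu_\beta$ be the Parry measure of $T_\beta$ (see \eqref{parry}), and put
\begin{gather*}
B_n(\beta)=\{u\in[0,1]:|u-y_n(\beta)|<\psi_n(\beta)\},\\
R_N(\beta)=\#\{1\le n\le N:\xi_n(\beta)\in B_n(\beta)\},\qquad
\Psi_N(\beta)=\sum_{n=1}^N\nu_\beta(B_n(\beta)).
\end{gather*}

\begin{thm}\label{thmC}
Suppose that $\{y_n\}$ and $\{\psi_n\}$ are tame, and let $\epsilon>0$. For almost every $\beta>1$,
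\[
R_N(\beta)=\Psi_N(\beta)+O\Big((\Psi_N(\beta)+2)^{1/2}\log^{3/2+\epsilon}(\Psi_N(\beta)+2)\Big),
\]
with an implied constant independent of $N$. In particular, for almost every $\beta$, we have $\beta\in E$ if and only if $\sum_n\psi_n(\beta)=\infty$.
\end{thm}

Both $\{\varphi(n)\}$ and $\{\beta^{-\ell_n}\}$ are tame for arbitrary $\varphi(n)\in(0,1]$ and $\ell_n\ge0$. So Theorem \ref{thmC} turns the parameter space zero-one laws of \cite{LWW,LW2} into asymptotic formulae.

Our last theorem finds how far the Lipschitz hypothesis in \eqref{old} can be relaxed. When $\alpha=\infty$ we read $1/(1+\alpha)$ as $0$ and $\alpha/(1+\alpha)$ as $1$.

\begin{thm}\label{thmR}
Let $0<\theta<1$, $\ell_n\ge0$ and $\alpha=\liminf\ell_n/n$. For a locally $\theta$-H\"older function $y\colon(1,\infty)\to[0,1]$, put
\[
E(y)=\big\{\beta>1:|\xi_n(\beta)-y(\beta)|<\beta^{-\ell_n}\ \text{i.o.}\big\}.
\]
\begin{enumerate}
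\item $\hdim E(y)\le\max\{1/(1+\alpha),\,1-\theta\}$.
\item If $\theta\ge\alpha/(1+\alpha)$, then $\hdim(E(y)\cap I)=1/(1+\alpha)$ for every non-empty open interval $I\subset(1,\infty)$.
\item If $\theta<\alpha/(1+\alpha)$, there is a $\theta$-H\"older function $y$ with $\hdim E(y)=1-\theta>1/(1+\alpha)$.
\end{enumerate}
\end{thm}

\begin{rem}
The passage from Lebesgue to Hausdorff measure uses the mass transference principle of Beresnevich and Velani \cite{BV}. That a Lebesgue law should essentially imply the dimension theory is already noted in \cite{LWW}, with reference to \cite{LW1}. The Lebesgue law needed for Theorem \ref{thmH} concerns radii of size $\beta^nf(\beta^{-n}\psi_n(\beta))$. These depend on $\beta$, in general not monotonically, which is why Theorem \ref{thmC} allows such radii. Theorem \ref{thmH} does not decide the measure of $E$ on a Lebesgue null set where $S_f$ diverges. In Corollary \ref{corH} and in Section \ref{secA} the set of divergence is an interval, so nothing is left undecided there.
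\end{rem}

\begin{rem}
The proofs in \cite{LPWW,LWW} select cylinders of maximal length. An asymptotic formula must account for all cylinders, and we use no admissibility criterion. Instead we freeze the base during the last $(\log n)^2$ iterations and apply a mixing estimate that is uniform in the base. Comparing a short parameter interval with the phase space of a single map is an idea used by Schnellmann \cite{S1,S2}, who proved typicality and an invariance principle for fixed observables. The final step is the dyadic argument of G\'al--Koksma and Schmidt (see \cite{Schm} and \cite[Chapter 1]{Har}). We run it with stopping times, because the main term $\Psi_N$ depends on $\beta$.
\end{rem}

\section{Preliminary}

\subsection{Notation}
We fix a compact interval $K=[a,b]\subset(1,\infty)$, and write $|A|$ for the Lebesgue measure of $A$. Unless stated otherwise, constants implied by $\ll$, $\asymp$ and $O(\cdot)$ may depend on $K$, $x$, $f$ and the given sequences of functions. They do not depend on $n$, $k$, or the points and sets considered. Put
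\[
\delta_n=(b-a)2^{-\lceil\sqrt n\,\rceil},\qquad k_n=\lceil(\log n)^2\rceil,
\]
and let $\cD_n$ be the partition of $[a,b)$ into half-open intervals of length $\delta_n$, called \emph{cells}. Each partition $\cD_{n+1}$ refines $\cD_n$.

If $\{g_n\}$ is tame, then $g_n$ oscillates by $O(n^{-3})$ on each cell of $\cD_n$. For large $n$ the same is true on any interval of length $O(a^{-n})$ that meets $K$. Tameness is preserved by sums, by products of uniformly bounded sequences, by composition with a Lipschitz function, and by shifting the index.

A dimension function satisfies $r\ll f(r)$ for $r\le1$, and
\begin{equation}\label{fprop}
|\log f(r)-\log f(r')|\le|\log r-\log r'|.
\end{equation}
Hence, if $\{\log r_n\}$ is tame, then so is $\{\log(\beta^nf(r_n(\beta)))\}$.

\subsection{Estimates for a fixed base}
Write $\varepsilon_j(t,\beta)=\lfloor\beta T_\beta^{j-1}t\rfloor$, so that $t=\sum_{j\ge1}\varepsilon_j(t,\beta)\beta^{-j}$ for $t\in[0,1]$. Let $\chi_t=\one_{[0,t)}$. The Parry measure $\nu_\beta$ \cite{Pa} is the probability measure on $[0,1]$ with density
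\begin{equation}\label{parry}
h_\beta(u)=\frac1{\Theta_\beta(1)}\sum_{j\ge0}\beta^{-j}\chi_{T_\beta^j1}(u),
\qquad\text{where }\ \Theta_\beta(\zeta)=\sum_{j\ge0}(T_\beta^j1)\Big(\frac\zeta\beta\Big)^j.
\end{equation}
On $[0,1)$ we have $1-1/\beta\le h_\beta\le\beta/(\beta-1)$. In particular $\nu_\beta(B_n(\beta))\asymp\psi_n(\beta)$ for $\beta\in K$.

Exponential mixing of $T_\beta$ is classical (cf.\ \cite{Ph}). We need it with constants that are uniform in $\beta$, so we include a proof by the renewal equation.

\begin{lem}\label{mix}
There is $\lambda\in(0,1)$ such that for all $\beta\in K$, $k\ge0$, intervals $A\subset[0,1]$ and Borel sets $B\subset[0,1]$,
\[
|A\cap T_\beta^{-k}B|=|A|\,\nu_\beta(B)+O(\lambda^k|B|).
\]
\end{lem}

\begin{proof}
Let $L$ be the transfer operator of $T_\beta$ with respect to Lebesgue measure. It suffices to prove that $L^k\chi_t(u)=th_\beta(u)+O(\lambda^k)$ uniformly in $t\in[0,1]$ and $u\in[0,1)$. Counting preimages gives
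\[
L\chi_t=\beta^{-1}\big(\lfloor\beta t\rfloor\chi_1+\chi_{T_\beta t}\big).
\]
Fix $u$ and let $F_t(\zeta)=\sum_{k\ge0}L^k\chi_t(u)\zeta^k$. Iterating the last identity, we obtain $F_t=G_t+P_tF_1$ as formal power series, where
\[
G_t(\zeta)=\sum_{j\ge0}\chi_{T_\beta^jt}(u)\Big(\frac\zeta\beta\Big)^j,\qquad
P_t(\zeta)=\sum_{j\ge1}\varepsilon_j(t,\beta)\Big(\frac\zeta\beta\Big)^j.
\]
Comparing coefficients shows that $1-P_1(\zeta)=(1-\zeta)\Theta_\beta(\zeta)$. Therefore
\[
H_t:=(1-\zeta)F_t=(1-\zeta)G_t+\frac{P_tG_1}{\Theta_\beta}.
\]
The functions $G_t$, $P_t$, $\Theta_\beta$ and $\Theta_\beta'$ are uniformly bounded on $|\zeta|\le(1+a)/2$.

The coefficients of $P_1$ are non-negative and sum to $1$, and the first is $\lfloor\beta\rfloor/\beta\ge1/2$. Thus for $|\zeta|\le1$,
\[
|1-P_1(\zeta)|\ge\tfrac12(1-\operatorname{Re}\zeta)\ge\tfrac14|1-\zeta|^2,
\]
so $|\Theta_\beta(\zeta)|\ge|1-\zeta|/4$. Also $|\Theta_\beta(\zeta)|\ge1-O(|1-\zeta|)$, because $\Theta_\beta(1)\ge1$. Together these give $|\Theta_\beta|\gg1$ on the closed unit disc. By the bound on $\Theta'_\beta$, the same holds on a disc $|\zeta|\le1/\lambda$, with $\lambda\in(0,1)$ depending only on $K$.

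By Cauchy's inequality, the $j$-th Taylor coefficient of $H_t$ is $O(\lambda^j)$. The first $k+1$ coefficients sum to $L^k\chi_t(u)$, and all of them sum to $H_t(1)=th_\beta(u)$. The lemma follows.
\end{proof}

\begin{lem}\label{freeze}
Let $\gamma\in K$, $n\ge1$ and $0\le k\le k_n$, and let $B\subset[0,1]$ be an interval. There is a Borel set $V$ with $|V|\ll n^{-3}$ such that
\[
\one_B(T_\beta^ku)=\one_B(T_\gamma^ku)
\]
for all $u\in[0,1]\setminus V$ and all $\beta\in K$ with $|\beta-\gamma|\le\delta_n$. Moreover, for these $\beta$,
\begin{equation}\label{nucont}
|\nu_\beta(B)-\nu_\gamma(B)|\ll n^{-3}.
\end{equation}
\end{lem}

\begin{proof}
Let $U$ be the set of points of $[0,1]$ at distance at most $kb^k\delta_n$ from $0$, $1$ or an endpoint of $B$. Put $V=\bigcup_{j=1}^kT_\gamma^{-j}U$. By Lemma \ref{mix}, $|V|\ll k^2b^k\delta_n\ll n^{-3}$.

Let $u\notin V$. We claim that $|T_\beta^ju-T_\gamma^ju|\le jb^j\delta_n$ for $0\le j\le k$. If this holds for some $j<k$, then
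\[
|\beta T_\beta^ju-\gamma T_\gamma^ju|\le(j+1)b^{j+1}\delta_n\le kb^k\delta_n.
\]
Since $T_\gamma^{j+1}u\notin U$, the two numbers on the left have the same integer part, and the claim holds for $j+1$. The case $j=k$ gives the first assertion, because $T_\gamma^ku\notin U$ when $k\ge1$.

For \eqref{nucont}, take $k=k_n$, apply Lemma \ref{mix} with $A=[0,1]$ to both bases, and use $\lambda^{k_n}\ll n^{-3}$.
\end{proof}

\subsection{The mass transference principle}

\begin{thm}[Beresnevich and Velani {\cite[Theorem 2]{BV}}]\label{mtp}
Let $f$ be a dimension function and $I$ a bounded open interval. Let $B(c_i,r_i)$ be intervals with centres $c_i$ and radii $r_i\to0$. If almost every point of $I$ lies in $B(c_i,f(r_i))$ for infinitely many $i$, then
\[
\cH^f\Big(I\cap\limsup_{i\to\infty}B(c_i,r_i)\Big)=\cH^f(I).
\]
\end{thm}

In \cite{BV} the hypothesis is imposed on the whole line. To get the form above, add a sequence of intervals disjoint from $I$, with radii tending to zero, whose enlargements cover almost every point outside $I$ infinitely often.

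\section{Distribution of cylinders and orbits in parameter space}

\subsection{Cylinders}
A \emph{cylinder of order $n$} is a maximal set of bases $\beta$ on which the digits $\varepsilon_j(x(\beta),\beta)$, $1\le j\le n$, are constant. The only cylinder of order $0$ is $(1,\infty)$. For $n\ge1$ put
\[
\eta_n(\beta)=\beta\,\xi_{n-1}(\beta),\qquad\text{so that}\qquad\xi_n=\eta_n-\lfloor\eta_n\rfloor.
\]
For constant $x$, the first three parts of the next lemma are essentially known \cite{LPWW,LW1}.

\begin{lem}\label{cyl}
Let $n\ge1$.
\begin{enumerate}
\item Every cylinder is an interval. On a cylinder of order $n-1$, the function $\eta_n$ is $C^2$ and strictly increasing, and for $\beta\in K$,
\[
\eta_n'(\beta)\asymp\beta^n,\qquad|\eta_n''(\beta)|\ll n\beta^n.
\]
The same holds for $\xi_n$ on a cylinder of order $n$.
\item Every cylinder of order $n$ other than the leftmost contains its left endpoint, and $\xi_n$ vanishes there.
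\item For large $n$, a cylinder of order $n$ containing a point $\beta\in K$ is not the leftmost and has length $O(\beta^{-n})$.
\item An interval $J\subset K$ meets at most $n+1+O(|J|(\sup J)^n)$ cylinders of order $n$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (1) and (2) by induction. On a cylinder $Q$ of order $n-1$ we have $\eta_n'=\beta\xi_{n-1}'+\xi_{n-1}$ and $\eta_n''=\beta\xi_{n-1}''+2\xi_{n-1}'$. Hence
\begin{align*}
\eta_n'&=\beta^nx'+\sum_{j=0}^{n-1}\beta^{n-1-j}\xi_j\ \ge\ \beta^{n-1}x>0,\\
\eta_n''&=\beta^nx''+2\sum_{j=0}^{n-1}\beta^{n-1-j}\xi_j',
\end{align*}
and the stated bounds follow. The cylinders of order $n$ in $Q$ are the level sets of $\lfloor\eta_n\rfloor$. So they are intervals, on each of which $\eta_n-\xi_n$ is constant. Each begins either at the left endpoint of $Q$, where $\eta_n=0$ unless $Q$ is leftmost, or at a point where $\eta_n$ is an integer. This proves (1) and (2).

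For (3), fix $a'\in(1,a)$. Since $0\le\xi_n<1$, the lower bound on the derivative shows that the part of a cylinder to the right of $a'$ has length $O(a'^{-n})$. For large $n$, a cylinder containing $\beta\in K$ therefore lies in $(a',b+1)$, and $t^n\asymp\beta^n$ for all its points $t$. Applying (1) on $[a',b+1]$ gives the length bound.

For (4), let $N_j$ be the number of cylinders of order $j$ meeting $J$. The cylinders of order $j-1$ cut $J$ into $N_{j-1}$ pieces. On every piece except possibly the first, $\eta_j$ increases from $0$. The number of new cuts in such a piece is thus at most the integral of $\eta_j'$ over it. In the first piece there is at most one more cut than this. Hence
\[
N_j\le N_{j-1}+1+O\big(|J|(\sup J)^j\big),
\]
and we sum over $j\le n$, starting from $N_0=1$.
\end{proof}

\begin{lem}\label{cell}
Let $D\in\cD_n$ have left endpoint $\gamma$, and let $p$ be an integer with $n/2\le p\le n$. Then $\beta^p\asymp\gamma^p$ on $D$, and $D$ meets $O(|D|\gamma^p)$ cylinders of order $p$. For every Borel set $U\subset[0,1]$,
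\begin{equation}\label{dens}
|\{\beta\in D:\xi_n(\beta)\in U\}|\ll|D|\,|U|.
\end{equation}
\end{lem}

\begin{proof}
The first claim holds because $n\delta_n\ll1$. The second follows from Lemma \ref{cyl}(4), since $n+1\ll\delta_na^{n/2}$. Each cylinder of order $n$ contributes $O(\gamma^{-n}|U|)$ to the left side of \eqref{dens}, by Lemma \ref{cyl}(1).
\end{proof}

\subsection{Decay of correlations in the parameter}
The following estimate is the core of the paper. Its first error term is proportional to the length of the target, which is what allows arbitrary divergent series in Theorem \ref{thmC}.

\begin{pro}\label{corr}
Let $1\le m\le n$, and let $D\in\cD_n$ have left endpoint $\gamma$. Let $B,B'\subset[0,1]$ be intervals and let $c\in[0,1]$. Then
\[
\Big|\int_D\big(\one_{B'}(\xi_m(\beta))-c\big)\big(\one_B(\xi_n(\beta))-\nu_\gamma(B)\big)\,d\beta\Big|
\ll|D|\big(\lambda^{n-m}|B|+n^{-3}\big).
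\]
\end{pro}

\begin{proof}
The estimate is trivial for bounded $n$, so assume $k_n\le n/2$. Put $k=\min\{n-m,k_n\}$ and $p=n-k$. Then $p\ge m$ and $p\ge n/2$.

On a cylinder of order $p$ the function $\xi_m$ is increasing, so the first factor of the integrand changes value at most twice. By Lemma \ref{cell}, we can split $D$ into $O(|D|\gamma^p)$ intervals $J$, each inside a cylinder of order $p$, on which this factor is a constant of modulus at most $1$.

Fix such an interval $J$. On it $\xi_p'\asymp\gamma^p$, so $|J|\ll\gamma^{-p}$. Let $V$ be the set in Lemma \ref{freeze}. Since $\xi_n(\beta)=T_\beta^k(\xi_p(\beta))$, we have
\[
\one_B(\xi_n(\beta))=\one_B\big(T_\gamma^k\xi_p(\beta)\big)
\]
unless $\xi_p(\beta)\in V$. The exceptional $\beta\in J$ have measure $O(\gamma^{-p}n^{-3})$.

Let $\sigma\asymp\gamma^p$ be the value of $\xi_p'$ at some point of $J$. The bound on $\xi_p''$ gives $\xi_p'/\sigma=1+O(n\delta_n)=1+O(n^{-3})$ on $J$. Substituting $u=\xi_p(\beta)$ and applying Lemma \ref{mix} to the interval $A=\xi_p(J)$, we get
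\begin{align*}
\int_J\big(\one_B(\xi_n)-\nu_\gamma(B)\big)\,d\beta
&=\frac1\sigma\int_A\big(\one_B(T_\gamma^ku)-\nu_\gamma(B)\big)\,du+O(\gamma^{-p}n^{-3})\\
&=O\big(\gamma^{-p}(\lambda^k|B|+n^{-3})\big).
\end{align*}
Now sum over $J$, and note that $\lambda^k\le\lambda^{n-m}+\lambda^{k_n}$ and $\lambda^{k_n}\ll n^{-3}$.
\end{proof}

\section{Proof of Theorem \ref{thmC}}

It suffices to treat $\beta\in[a,b)$.

\subsection{Freezing the targets}
Let $\gamma_n=\gamma_n(\beta)$ be the left endpoint of the cell of $\cD_n$ containing $\beta$. Define
\begin{gather*}
Y_n(\beta)=\one_{B_n(\gamma_n)}(\xi_n(\beta)),\qquad
\mu_n(\beta)=\nu_{\gamma_n}(B_n(\gamma_n)),\\
X_n=Y_n-\mu_n,\qquad M_N=\sum_{n=1}^N(\mu_n+n^{-2}).
\end{gather*}
The functions $\mu_n$ and $M_n$ are constant on the cells of $\cD_n$, and $\mu_n\asymp|B_n(\gamma_n)|$.

By tameness, for $\beta$ in a given cell, the symmetric difference of $B_n(\beta)$ and $B_n(\gamma_n)$ lies within distance $O(n^{-3})$ of the two points $y_n(\gamma_n)\pm\psi_n(\gamma_n)$. By \eqref{dens} and the Borel--Cantelli lemma, for almost every $\beta$ we have $Y_n(\beta)=\one_{B_n(\beta)}(\xi_n(\beta))$ for all large $n$. Using also \eqref{nucont}, we have $\mu_n(\beta)=\nu_\beta(B_n(\beta))+O(n^{-3})$. Therefore, almost everywhere,
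\begin{equation}\label{red}
R_N=\sum_{n\le N}Y_n+O_\beta(1),\qquad\Psi_N=M_N+O(1).
\end{equation}

Let $\Omega$ be the set of $\beta\in[a,b)$ with $M_N(\beta)\to\infty$. For every $t>0$, \eqref{dens} gives
\[
\int_a^b\sum_nY_n\one_{\{M_n\le t\}}\,d\beta\ll\int_a^b\sum_n\mu_n\one_{\{M_n\le t\}}\,d\beta\le t(b-a).
\]
So $\sum_nY_n<\infty$ almost everywhere outside $\Omega$, and the theorem holds there.

\subsection{A variance estimate}
For integers $0\le s<t$, let $c_n=\one_{\{s<M_n\le t\}}$, and put $Z_{s,t}=\sum_nc_nX_n$. On $\Omega$ this is a finite sum. For $m\le n$, both $c_m$ and $c_n$ are constant on each $D\in\cD_n$, and Proposition \ref{corr} applies to $\int_DX_mX_n$. Hence, for every $N$,
\begin{align*}
\int_a^b\Big(\sum_{n\le N}c_nX_n\Big)^2d\beta
&\ll\sum_{n\le N}\sum_{m\le n}\int_a^bc_n\big(\lambda^{n-m}\mu_n+n^{-3}\big)\,d\beta\\
&\ll\int_a^b\sum_nc_n(\mu_n+n^{-2})\,d\beta\le(b-a)(t-s+2).
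\end{align*}
The last step uses that the increments of $M_n$ are at most $2$. By Fatou's lemma,
\begin{equation}\label{var}
\int_\Omega Z_{s,t}^2\,d\beta\ll t-s.
\end{equation}

\subsection{The dyadic argument}
For $r\ge1$, let $W_r$ be the sum of $Z_{s,t}^2$ over all intervals
\[
(s,t]=(i2^j,(i+1)2^j]\subset(0,2^r],\qquad0\le j\le r.
\]
By \eqref{var}, $\int_\Omega W_r\ll r2^r$. By Markov's inequality and the Borel--Cantelli lemma, almost every $\beta\in\Omega$ satisfies $W_r\le r^{2+\epsilon}2^r$ for all large $r$. Fix such a $\beta$.

If $t$ is an integer with $2^{r-1}<t\le2^r$, then $(0,t]$ is a disjoint union of at most $r+1$ of these intervals. The Cauchy--Schwarz inequality gives $Z_{0,t}^2\le(r+1)W_r$. Let $N_t$ be the largest $n$ with $M_n\le t$. Since $\sum_{n\le N_t}\mu_n=t+O(1)$, we obtain, for large $t$,
\[
\sum_{n\le N_t}Y_n=t+Z_{0,t}+O(1)=t+O\big(t^{1/2}\log^{3/2+\epsilon}t\big).
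\]
For large $N$, choose the integer $t$ with $t<M_N\le t+1$. Then $N_t<N\le N_{t+1}$, and $Y_n\ge0$, so
\[
\sum_{n\le N}Y_n=M_N+O\big(M_N^{1/2}\log^{3/2+\epsilon}M_N\big).
\]
With \eqref{red}, this proves the asymptotic formula. The last assertion of the theorem follows from $\nu_\beta(B_n(\beta))\asymp\psi_n(\beta)$. \qed

\section{Proof of Theorem \ref{thmH}: convergence part}

The series is only assumed to converge pointwise, so we cover just those cells on which its partial sums are not too large.

\begin{pro}\label{upper}
Let $r_n$ be positive functions with $\{\log r_n\}$ tame, and let $A_n\subset[a,b)$. Suppose that for all large $n$, every cylinder $Q$ of order $n$ and every $\beta\in A_n\cap Q$,
\[
\diam(A_n\cap Q)\ll r_n(\beta).
\]
Then the set of $\beta\in\limsup A_n$ with $\sum_n\beta^nf(r_n(\beta))<\infty$ has $\cH^f$-measure zero.
\end{pro}

\begin{proof}
On each $D\in\cD_n$, let $t_n$ be the constant $\inf_{\beta\in D}\beta^nf(r_n(\beta))$. By \eqref{fprop} and tameness, $\beta^nf(r_n(\beta))\asymp t_n$ on $D$. Fix $M>0$. The function $t_1+\dots+t_n$ is constant on the cells of $\cD_n$. Let $\cD_n(M)$ consist of the cells on which it is at most $M$.

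If $\sum_n\beta^nf(r_n(\beta))\le M$, then $\beta$ lies in a cell of $\cD_n(M)$ for every $n$. So, for each $N$, the points of $\limsup A_n$ with this property are covered by the sets
\[
A_n\cap Q\cap D\qquad(n\ge N,\ D\in\cD_n(M),\ Q\text{ of order }n).
\]
Their diameters are at most $\delta_N$. For large $n$, Lemma \ref{cell} and the hypothesis give
\[
\sum_Qf\big(\diam(A_n\cap Q\cap D)\big)\ll\int_Dt_n\,d\beta.
\]
On the other hand,
\[
\sum_{n\ge1}\sum_{D\in\cD_n(M)}\int_Dt_n\,d\beta=\int_a^b\sum_{n\ge1}t_n\one_{\{t_1+\dots+t_n\le M\}}\,d\beta\le M(b-a).
\]
Thus the $f$-volume of the cover tends to zero as $N\to\infty$. Taking the union over integers $M$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmH}(1)]
Let $A_n=\{\beta\in[a,b):\xi_n(\beta)\in B_n(\beta)\}$. Suppose that $n$ is large and that $\beta,\beta'\in A_n$ lie in one cylinder of order $n$. By Lemma \ref{cyl} and tameness, $\psi_n(\beta')\le2\psi_n(\beta)$, and
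\begin{equation}\label{diam}
\beta^n|\beta-\beta'|\ll|\xi_n(\beta)-\xi_n(\beta')|\le3\psi_n(\beta)+|y_n(\beta)-y_n(\beta')|.
\end{equation}
The last term is at most $Cn^C|\beta-\beta'|$ and can be absorbed on the left. So Proposition \ref{upper} applies with $r_n=\beta^{-n}\psi_n$. Countably many intervals $[a,b)$ cover $(1,\infty)$, and the result follows.
\end{proof}

\section{Proof of Theorem \ref{thmH}: divergence part}

In this section $I=(a,b)$. The image of a cylinder under $\xi_n$ may be too short to reach the target, and the value $1$ is never attained. We avoid both difficulties by going back one step in time and solving $\eta_n=v_n$ for a suitable $v_n\in(0,1]$.

\subsection{Intervals next to the solutions}
Let $\{v_n\}$ be a tame sequence with values in $(0,1]$. For $n\ge2$, choose one solution of
\[
\eta_n(z)=v_n(z)
\]
in each cylinder of order $n-1$ that contains a solution. Let $Z_n$ be the finite set of chosen points that lie in $I$.

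\begin{pro}\label{lower}
Let $0<\rho_n(\beta)\le\beta^{-n}$, with $\{\log\rho_n\}$ tame. Let $\cN\subset\{2,3,\dots\}$, and suppose that
\[
\sum_{n\in\cN}\beta^nf(\rho_n(\beta))=\infty\qquad\text{for almost every }\beta\in I.
\]
Then the set
\[
W=\bigcap_{N\ge1}\ \bigcup_{n\in\cN,\,n\ge N}\ \bigcup_{z\in Z_n}\big(z-\rho_n(z),\,z\big)
\]
satisfies $\cH^f(W\cap I)=\cH^f(I)$.
\end{pro}

\begin{proof}
For $n\in\cN$ put
\[
\phi_n(\beta)=(1-1/\beta)\min\{1,\beta^nf(\rho_n(\beta))\},\qquad\phi_n^*=\max\{\phi_n-n^{-2},0\},
\]
and put $\phi_n^*=0$ for other $n$. The sequence $\{\phi_n^*\}$ is tame, and $\sum\phi_n^*=\infty$ almost everywhere on $I$. Apply Theorem \ref{thmC}, taking as target at time $n-1$ the interval
\[
\big(v_n(\beta)/\beta,\ v_n(\beta)/\beta+\phi_n^*(\beta)\big)\subset[0,1].
\]
We find that for almost every $\beta\in I$ there are infinitely many $n\in\cN$ with
\begin{equation}\label{hit}
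0<\eta_n(\beta)-v_n(\beta)<b\,\phi_n(\beta)\qquad\text{and}\qquad\phi_n(\beta)>n^{-2}.
\end{equation}

Fix such a $\beta$ and such an $n$, with $n$ large. Let $Q$ be the cylinder of order $n-1$ containing $\beta$. By Lemma \ref{cyl}, $|Q|\ll\beta^{-n}$, so $Q\subset I$. The continuous function $\eta_n-v_n$ on $Q$ is negative at the left endpoint and positive at $\beta$. Hence $Q$ contains a point $z\in Z_n$. By tameness $|v_n(\beta)-v_n(z)|\ll n^{-3}$, so \eqref{hit} gives
\[
\beta^n|\beta-z|\ll|\eta_n(\beta)-\eta_n(z)|\le b\,\phi_n(\beta)+|v_n(\beta)-v_n(z)|\ll\phi_n(\beta).
\]
Thus $|\beta-z|\ll f(\rho_n(\beta))\ll f(\rho_n(z))$.

Write $(z-\rho_n(z),z)=B(c,r)$, so that $r=\rho_n(z)/2$. Since $r\ll f(r)$ and $f(2r)\le2f(r)$, we have $|\beta-c|<Cf(r)$ for a constant $C$ independent of $\beta$ and $n$. So the intervals defining $W$ satisfy the hypothesis of Theorem \ref{mtp} for the dimension function $Cf$. As $\cH^{Cf}=C\cH^f$, the proposition follows.
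\end{proof}

\subsection{The intervals hit the targets}

\begin{lem}\label{left}
There is $C_0\ge1$ such that the following holds for all large $n$. Let $z\in K$ and $\eta_n(z)=v\in(0,1]$, and suppose $0<z-\beta<vz^{-n}/C_0$. Then $[\beta,z]$ lies in one cylinder of order $n-1$, we have $0<\eta_n'\le C_0z^n$ on $[\beta,z]$, and
\[
\xi_n(\beta)=\eta_n(\beta),\qquad0<v-\xi_n(\beta)\le C_0z^n(z-\beta).
\]
\end{lem}

\begin{proof}
By Lemma \ref{cyl}, $\eta_n$ increases from $0$ to $v$ between the left endpoint of the cylinder containing $z$ and the point $z$. Its derivative there is at most $C_0z^n$, for a suitable $C_0$. So this endpoint is to the left of $\beta$, and $0<\eta_n(\beta)<v\le1$. All the assertions follow.
\end{proof}

\begin{lem}\label{incl}
Let $\{y_n\}$ and $\{\log\psi_n\}$ be tame, and take $v_n=\max\{y_n,\psi_n/2\}$. Suppose that for all large $n$, all $z\in I$ and all $\beta\in(z-\rho_n(z),z)$,
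\begin{equation}\label{cond}
8C_0z^n\rho_n(z)\le\psi_n(z),\qquad|y_n(\beta)-y_n(z)|\le\psi_n(z)/8.
\end{equation}
Then, for large $n$ and $z\in Z_n$, every $\beta\in(z-\rho_n(z),z)$ satisfies $|\xi_n(\beta)-y_n(\beta)|<\psi_n(\beta)$.
\end{lem}

\begin{proof}
Since $v_n(z)\ge\psi_n(z)/2$, Lemma \ref{left} applies and gives $|\xi_n(\beta)-v_n(z)|\le\psi_n(z)/8$. Also $|v_n(z)-y_n(z)|\le\psi_n(z)/2$. Hence $|\xi_n(\beta)-y_n(\beta)|\le\frac34\psi_n(z)$. For large $n$ this is less than $\psi_n(\beta)$, by the tameness of $\{\log\psi_n\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmH}(2)]
By exhausting $I$ from inside, we may assume that $I=(a,b)$ with $1<a<b<\infty$. Take $v_n$ as in Lemma \ref{incl}, $\cN=\{2,3,\dots\}$ and $\rho_n=\beta^{-n}\psi_n/(8C_0)$. Condition \eqref{cond} holds because $\{y_n\}$ is $1$-tame, so $W\subset E$. By \eqref{fprop}, the series in Proposition \ref{lower} diverges wherever $S_f$ does. Hence $\cH^f(E\cap I)=\cH^f(I)$.
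\end{proof}

\section{Proof of Theorem \ref{thmR}}

\subsection{Proof of the upper bound}
There is nothing to prove if $\alpha=0$. Otherwise fix $0<\alpha'<\alpha$, and let
\[
A_n=\{\beta\in[a,b):|\xi_n(\beta)-y(\beta)|<\beta^{-\alpha'n}\}.
\]
Then $E(y)\cap[a,b)\subset\limsup A_n$. If $n$ is large and $\beta,\beta'\in A_n$ lie in one cylinder of order $n$, then as in \eqref{diam},
\[
\beta^n|\beta-\beta'|\ll\beta^{-\alpha'n}+|\beta-\beta'|^\theta.
\]
So $|\beta-\beta'|\ll\beta^{-\tau n}$, where $\tau=\min\{1+\alpha',1/(1-\theta)\}>1$. Proposition \ref{upper} gives $\cH^s(\limsup A_n)=0$ for $1/\tau<s\le1$. Letting $\alpha'\to\alpha$ proves (1).

\subsection{Proof of the lower bound}
Suppose $\theta\ge\alpha/(1+\alpha)$, so that $\alpha<\infty$. We may assume $I=(a,b)$. For $\epsilon>0$ put
\[
\tau=1+\alpha+2\epsilon/\theta,\qquad\rho_n=\beta^{-\tau n},\qquad\psi_n=\beta^{-(\alpha+\epsilon)n},\qquad y_n=y.
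\]
We have $\tau>1+\alpha+\epsilon$ and $\tau\theta>\alpha+\epsilon$, so \eqref{cond} holds. The set $\cN=\{n\ge2:\ell_n\le(\alpha+\epsilon)n\}$ is infinite, and Lemma \ref{incl} shows that the corresponding set $W$ lies in $E(y)$. For $f(r)=r^{1/\tau}$, every term of the series in Proposition \ref{lower} equals $1$. Hence $\hdim(E(y)\cap I)\ge1/\tau$. Letting $\epsilon\to0$ and using (1) proves (2).

\subsection{Sharpness of the exponent}
We build a target that follows $\xi_n$ on many short intervals, for a sparse set of times $n$. Take $I=(2,3)$ and
\[
\rho_n(\beta)=(n\beta^n)^{-1/(1-\theta)}.
\]
Starting from $g_0\equiv1/2$, we define integers $2\le n_1<n_2<\cdots$ and Lipschitz functions $g_k=g_{k-1}+p_k$ with values in $[1/4,3/4]$.

Suppose that $g_{k-1}$ is given. For large $n$, form $Z_n$ with $v_n=g_{k-1}$. Let $z\in Z_n$ and $\rho=\rho_n(z)$. Since $z^n\rho\to0$ uniformly, Lemma \ref{left} shows that $[z-2\rho,z]$ lies in the cylinder of order $n-1$ containing $z$. So these intervals are pairwise disjoint. Define
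\[
p=\eta_n-g_{k-1}\quad\text{on }[z-\rho,z],
\]
and extend $p$ to $[z-2\rho,z]$ by reflection about $z-\rho$. Put $p=0$ outside all these intervals.

The function $p$ vanishes at both ends of $[z-2\rho,z]$. For large $n$, its Lipschitz constant on this interval is at most $2C_0z^n$. Its $\theta$-H\"older constant there is therefore at most
\[
2C_0z^n(2\rho)^{1-\theta}\le4C_0/n.
\]
It follows that $p$ is Lipschitz on $(1,\infty)$, and that both $\sup|p|$ and the $\theta$-H\"older constant of $p$ are at most $8C_0/n$. Choose $n=n_k$ so large that
\[
8C_0/n_k\le2^{-k-2}\min_{j<k}3^{-\ell_{n_j}},
\]
where the minimum is $1$ for $k=1$, and let $p_k=p$. Then $g_k$ takes values in $[1/4,3/4]$, and $y=\lim g_k$ is $\theta$-H\"older.

If $z\in Z_{n_k}$ and $\beta\in(z-\rho_{n_k}(z),z)$, then $\xi_{n_k}(\beta)=g_k(\beta)$ by Lemma \ref{left}. Hence
\[
|\xi_{n_k}(\beta)-y(\beta)|\le\sum_{i>k}\sup|p_i|<3^{-\ell_{n_k}}\le\beta^{-\ell_{n_k}}.
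\]
Set $v_{n_k}=g_{k-1}$, and $v_n=1/2$ for all other $n$. This sequence is $\theta$-tame, and for $\cN=\{n_k:k\ge1\}$ we have shown that $W\subset E(y)$. The series $\sum_k\beta^{n_k}\rho_{n_k}(\beta)^s$ diverges for every $0<s<1-\theta$. By Proposition \ref{lower}, $\hdim E(y)\ge1-\theta$. Together with (1), this proves (3). \qed

\section{Application}\label{secA}

We first deduce the statement about the sets in \eqref{old}.

\begin{proof}[Proof of Corollary \ref{corH}]
If the series defining $\beta_s$ converges at some $\beta$, its exponents tend to $-\infty$, so it converges at every larger $\beta$. Thus it diverges for $1<\beta<\beta_s$ and converges for $\beta>\beta_s$. If $\ell_n\le n^2$ for all $n$, then $\{\log\psi_n\}$ is tame, and the corollary follows from Theorem \ref{thmH}.

In general, let $E'$ and $E''$ be the sets defined by the exponents $\min\{\ell_n,n^2\}$ and $n^2$. Then $E\subset E'\subset E\cup E''$. The series $\sum\beta^{(1-s)n-sn^2}$ converges for every $\beta>1$. So $\cH^s(E'')=0$, and $E$ and $E'$ have the same threshold $\beta_s$. The result for $E'$ now gives the result for $E$.
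\end{proof}

For two natural families of radii, Theorem \ref{thmH} gives a dichotomy for every dimension function.

\begin{pro}
Let $\{y_n\}$ be $1$-tame and let $f$ be a dimension function.
\begin{enumerate}
\item Let $\psi_n(\beta)=\beta^{-\alpha n}$ with $\alpha>0$. For every open interval $I\subset(1,\infty)$,
\[
\cH^f(E\cap I)=
\begin{cases}
0&\text{if }\int_0^1f(r)\,r^{-1-1/(1+\alpha)}\,dr<\infty,\\
\cH^f(I)&\text{otherwise.}
\end{cases}
\]
\item Let $\psi_n=\varphi(n)\in(0,1]$ be independent of $\beta$, and put $\beta_f=\sup\{\beta>1:S_f(\beta)<\infty\}$, with $\sup\emptyset=1$. Then $\cH^f(E\cap(1,\beta_f))=0$, and $\cH^f(E\cap I)=\cH^f(I)$ for every open interval $I\subset(\beta_f,\infty)$.
\end{enumerate}
\end{pro}

\begin{proof}
In (1), $S_f(\beta)=\sum_nf(r_n)r_n^{-1/(1+\alpha)}$, where $r_n=\beta^{-(1+\alpha)n}$ is a geometric sequence. By \eqref{fprop}, this series converges exactly when the integral does. In (2), each term of $S_f$ is non-decreasing in $\beta$, because $f(r)/r$ is non-increasing. Apply Theorem \ref{thmH}.
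\end{proof}

Finally, we count the runs of zeros in the expansion of $1$, whose growth is studied in the last section of \cite{LPWW}.

\begin{pro}
Let $m_n$ be positive integers tending to infinity. Let $A_N(\beta)$ be the number of $n\le N$ such that $\varepsilon_{n+1}(1,\beta)=\dots=\varepsilon_{n+m_n}(1,\beta)=0$. For almost every $\beta>1$ with $\sum_n\beta^{-m_n}=\infty$,
\[
A_N(\beta)\sim\frac{\beta}{(\beta-1)\sum_{j\ge0}\beta^{-j}T_\beta^j1}\ \sum_{n=1}^N\beta^{-m_n}\qquad(N\to\infty).
\]
\end{pro}

\begin{proof}
The condition on the digits is equivalent to $T_\beta^n1<\beta^{-m_n}$. Apply Theorem \ref{thmC} with $x\equiv1$, $y_n\equiv0$ and $\psi_n=\beta^{-m_n}$. By Lemma \ref{cyl}, outside a countable set of $\beta$ we have $T_\beta^j1>0$ for all $j$. For such $\beta$, \eqref{parry} shows that $h_\beta(u)\to\beta/((\beta-1)\Theta_\beta(1))$ as $u\downarrow0$. This gives the stated asymptotics for $\Psi_N(\beta)$, and hence for $A_N(\beta)$.
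\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} M. Aspenberg and T. Persson, \emph{Shrinking targets in parametrised families}, Math. Proc. Cambridge Philos. Soc. 166 (2019), 265--295.

\bibitem{BV} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. (2) 164 (2006), 971--992.

\bibitem{CHW} M. Coons, M. Hussain and B.-W. Wang, \emph{A dichotomy law for the Diophantine properties in $\beta$-dynamical systems}, Mathematika 62 (2016), 884--897.

\bibitem{Har} G. Harman, \emph{Metric Number Theory}, Oxford University Press, 1998.

\bibitem{He} Y. He, \emph{Dichotomy laws for the Hausdorff measure of shrinking target sets in $\beta$-dynamical systems}, arXiv:2411.16045.

\bibitem{HHL} Z.-N. Hu, J.-J. Huang and B. Li, \emph{Shrinking targets versus recurrence: a survey on the Hausdorff dimension theory}, arXiv:2610.19546.

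\bibitem{LPWW} B. Li, T. Persson, B. Wang and J. Wu, \emph{Diophantine approximation of the orbit of 1 in the dynamical system of beta expansions}, Math. Z. 276 (2014), 799--827.

\bibitem{LWW} F. L\"u, B. Wang and J. Wu, \emph{Diophantine analysis of the expansions of a fixed point under continuum many bases}, arXiv:2103.00546.

\bibitem{LW1} F. L\"u and J. Wu, \emph{Diophantine analysis in beta-dynamical systems and Hausdorff dimensions}, Adv. Math. 290 (2016), 919--937.

\bibitem{LW2} F. L\"u and J. Wu, \emph{On dichotomy law for beta-dynamical system in parameter space}, Math. Z. 296 (2020), 661--683.

\bibitem{Pa} W. Parry, \emph{On the $\beta$-expansions of real numbers}, Acta Math. Acad. Sci. Hungar. 11 (1960), 401--416.

\bibitem{PS} T. Persson and J. Schmeling, \emph{Dyadic Diophantine approximation and Katok's horseshoe approximation}, Acta Arith. 132 (2008), 205--230.

\bibitem{Ph} W. Philipp, \emph{Some metrical theorems in number theory}, Pacific J. Math. 20 (1967), 109--127.

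\bibitem{Sch} J. Schmeling, \emph{Symbolic dynamics for $\beta$-shifts and self-normal numbers}, Ergodic Theory Dynam. Systems 17 (1997), 675--694.

\bibitem{Schm} W. M. Schmidt, \emph{A metrical theorem in Diophantine approximation}, Canad. J. Math. 12 (1960), 619--631.

\bibitem{S1} D. Schnellmann, \emph{Typical points for one-parameter families of piecewise expanding maps of the interval}, Discrete Contin. Dyn. Syst. 31 (2011), 877--911.

\bibitem{S2} D. Schnellmann, \emph{Law of iterated logarithm and invariance principle for one-parameter families of interval maps}, Probab. Theory Related Fields 162 (2015), 365--409.

\end{thebibliography}

\end{document}
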